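\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\iW}{\mathcal{W}}
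\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp uniform dimension results]{Sharp uniform dimension results\\ for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\colon\R^N\to\R^d$ be a fractional Brownian motion of Hurst index $\alpha$, and let $D\subset[0,1]^N$ be analytic. We prove that
\[\P(\dim_H B(A)=(1/\alpha)\dim_H A \text{ for all } A\subset D)=1\]
if and only if $D$ is the union of a set of Hausdorff dimension zero and a set of modified Assouad dimension at most $\alpha d$. This solves a problem of Balka and Peres for analytic sets. If the condition fails, then the formula fails for every map that is H\"older continuous of all orders below $\alpha$.

We also determine exactly how much dimension can be lost. We define a profile $\Psi_D$ by covering sums and prove that, almost surely, for all $t\geq 0$,
\[\max\{\dim_H A: A\subset D,\ \dim_H B(A)\leq t\}=\Psi_D(\alpha t).\]
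We compute $\Psi_D$ for sets defined by digit restrictions. Under the continuum hypothesis both theorems fail for some non-analytic set.
\end{abstract}

\maketitle

\section{Introduction}

A dimension formula for a random map is called uniform if it holds for all sets outside a single null event. The model for such results is the following theorem from \cite{K69}.

\begin{theorem*}[Kaufman]
Almost surely, a planar Brownian motion $W$ satisfies $\dim_H W(A)=2\dim_H A$ for every $A\subset[0,1]$.
\end{theorem*}

Throughout, $0<\alpha<1$, $B\colon\R^N\to\R^d$ is a fractional Brownian motion of Hurst index $\alpha$, and
\[\kappa=\alpha d.\]
Monrad and Pitt \cite{MP} extended Kaufman's theorem to $B$ in the case $N\leq\kappa$. If $N>\kappa$, the level sets of $B$ have positive dimension and no such extension is possible. One can then ask for a uniform formula on a smaller time set.

\begin{problem}[{Balka and Peres \cite[Problem 1.1]{BP}, for $N=d=1$}]\label{p:BP}
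For which deterministic sets $D\subset[0,1]^N$ do we have
\begin{equation}\label{eq:A}
\P(\dim_H B(A)=(1/\alpha)\dim_H A\text{ for all }A\subset D)=1?
\end{equation}
\end{problem}

Balka and Peres found a sufficient condition in terms of the following dimension, a countably stable relative of the quasi-Assouad dimension of L\"u and Xi \cite{LX}. We write $U(x,R)$ for a closed ball, and $\cov_r(X)$ for the least number of sets of diameter at most $r$ that cover $X$.

\begin{definition}
Let $X\subset\R^N$ be bounded and $0<\eps<1$. Let $\dim_A^\eps X$ be the infimum of those $\gamma$ for which there is a constant $C$ with
\[\cov_r(X\cap U(x,R))\leq C(R/r)^\gamma\quad\text{for all }x\in X,\ 0<r<1,\ R\geq r^{1-\eps}.\]
Put $\dim^\eps_{MA}X=\inf\{\sup_i\dim_A^\eps X_i: X=\bigcup_{i=1}^\infty X_i\}$. The \emph{modified Assouad dimension} of $X$ is the increasing limit $\dim_{MA}X=\lim_{\eps\to0+}\dim_{MA}^\eps X$.
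\end{definition}

\begin{theorem*}[Balka and Peres]
Let $N=d=1$. If $\dim_{MA}D\leq\alpha$, then \eqref{eq:A} holds, and so does its analogue for packing dimension.
\end{theorem*}

They also proved that for analytic $D$ the condition is necessary for the packing dimension formula. For Hausdorff dimension they solved Problem~\ref{p:BP} for self-similar sets and for sets defined by digit restrictions, and left the general case open. See also \cite[Chapter 15]{Fr}. Our first theorem solves it for all analytic sets, and all $N$ and $d$.

Call a map \emph{nearly $\alpha$-H\"older} if it is $\gamma$-H\"older continuous for every $0<\gamma<\alpha$. Such a map $f$ satisfies $\dim_H f(A)\leq(1/\alpha)\dim_H A$ for all $A$. Almost surely, $B$ is nearly $\alpha$-H\"older on bounded sets.

\begin{theorem}\label{t:char}
The following are equivalent for an analytic set $D\subset[0,1]^N$:
\begin{enumerate}[(i)]
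\item $D$ satisfies \eqref{eq:A};
\item there is a set $Z$ with $\dim_H Z=0$ and $\dim_{MA}(D\setminus Z)\leq\alpha d$;
\item some nearly $\alpha$-H\"older map $f\colon D\to\R^d$ satisfies $\dim_H f(A)=(1/\alpha)\dim_H A$ for all $A\subset D$.
\end{enumerate}
If they fail, then for every nearly $\alpha$-H\"older map $f\colon D\to\R^d$ there is a compact set $A\subset D$ with $\dim_H f(A)<(1/\alpha)\dim_H A$. In particular, the probability in \eqref{eq:A} is then zero.
\end{theorem}

When \eqref{eq:A} fails, one wants the best uniform estimate that replaces it. For the whole time domain this is classical. Kaufman \cite{K85} and Monrad and Pitt \cite{MP} proved uniform versions of the formula $\dim_H B^{-1}(E)=N-\kappa+\alpha\dim_H E$ for $N>\kappa$; see \cite{SXY} for stable processes. For a fixed time set and a \emph{fixed} target set, Khoshnevisan and Xiao \cite{KX} described Brownian intersections by thermal capacity. We need to allow target sets that depend on the path. The answer is given by the following profile.

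\begin{definition}\label{d:profile}
For $s,r>0$ and $V\subset\R^N$ put
\[\varphi_r^s(u)=u^s\max\{u,r\}^\kappa,\qquad
\iH_r^{s,\kappa}(V)=\inf\Big\{\sum_i\varphi_r^s(\diam V_i):V\subset\bigcup_{i=1}^\infty V_i\Big\}.\]
Let $\theta>0$. A set $F\subset[0,1]^N$ is \emph{$(s,\theta)$-thin} if there is a constant $C$ such that
\[\iH_r^{s,\kappa}(V)\leq Cr^\theta R^\kappa\quad\text{whenever } 0<r\leq R\leq1,\ V\subset F,\ \diam V\leq R.\]
For $D\subset[0,1]^N$ and $\tau\geq0$ define
\[\Psi_D(\tau)=\inf\Big\{s>0:D=\bigcup_{i=1}^\infty F_i,\text{ where $F_i$ is $(s,\theta_i)$-thin and }\theta_i>\tau\Big\}.\]
\end{definition}

To motivate the gauge, consider a set of diameter $u$ inside a set of diameter $R$. The image of the smaller set meets a given ball of radius $r^\alpha$ in the image of the larger one with probability at most about $(\max\{u,r\}/R)^\kappa$. The profile depends on $\alpha$ and $d$ only through $\kappa$. It plays the role for uniform results that the profiles of Falconer and Howroyd \cite{FH} play in Xiao's formula \cite{X} for the packing dimension of the image of one fixed set.

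\begin{theorem}\label{t:profile}
Let $D\subset[0,1]^N$ be analytic. Almost surely, for all $t\geq0$,
\[\max\{\dim_H(D\cap B^{-1}(E)):E\subset\R^d,\ \dim_H E\leq t\}=\Psi_D(\alpha t).\]
The inequality $\leq$ holds for arbitrary sets $D\subset[0,1]^N$.
\end{theorem}

Thus $\dim_H A\leq\Psi_D(\alpha\dim_H B(A))$ for all $A\subset D$, and $\Psi_D$ cannot be lowered at any point of its domain. Write $x^+=\max\{x,0\}$.

\begin{corollary}\label{c:bounds}
If $D$ is analytic, $a=\dim_H D$ and $b=\dim_{MA}D$, then
\[\min\{a,\tau+(a-\kappa)^+\}\leq\Psi_D(\tau)\leq\min\{a,\tau+(b-\kappa)^+\}.\]
The upper bound holds for arbitrary $D$.
\end{corollary}

This determines the profile when $a=b$, for instance for Ahlfors regular sets. For $S\subset\N^+$ let $D_S$ be the set of sums $\sum_{n\in S}x_n2^{-n}$ with $x_n\in\{0,1\}$. These sets have an explicit profile as well.

\begin{theorem}\label{t:digit}
Let $N=d=1$ and $h(m)=\#(S\cap[1,m])$. Then $\Psi_{D_S}(\tau)=\lim_{\theta\to\tau+}\Lambda(\theta)$, where
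\[\Lambda(\theta)=\limsup_{n\to\infty}\ \max_{0\leq k\leq n}\ \inf_{m\geq\max\{k,1\}}\frac{\theta n+h(m)-h(k)-\alpha(\min\{m,n\}-k)}{m}.\]
\end{theorem}

For example, there is a compact set of dimension $1/2$ on which all level sets of linear Brownian motion have dimension zero, although a subset of dimension $1/2$ is mapped to a set of dimension zero (Example~\ref{ex}).

Our characterization does not cover arbitrary sets, and some regularity assumption is unavoidable.

\begin{theorem}\label{t:CH}
Assume the continuum hypothesis, and let $N=d=1$ and $\alpha=1/2$. There is a set $D\subset[0,1]$ that satisfies \eqref{eq:A} but not condition (ii) of Theorem~\ref{t:char}. The equality in Theorem~\ref{t:profile} also fails for this set.
\end{theorem}

For results of a related kind, on projections of many measures at once, see B\'ar\'any, Simon and \'Spiewak \cite{BSS}.

Section~\ref{s:prel} collects notation and standard facts. Section~\ref{s:thin} bounds the preimages of small sets within a thin set. It combines a version of the balanced covers of \cite{BP} with the moment method of \cite{K69,MP}. The main new step is in Section~\ref{s:key}: a Frostman-type theorem for analytic sets that are not countable unions of thin sets. In Section~\ref{s:main} we thin out the resulting measure at random and prove Theorems~\ref{t:char} and~\ref{t:profile} and Corollary~\ref{c:bounds}. Section~\ref{s:ex} contains the proofs of Theorems~\ref{t:digit} and~\ref{t:CH}.

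\section{Preliminaries}\label{s:prel}

The letter $C$ denotes finite constants that may change from line to line. They may depend on the exponents and sets under consideration, but not on the scales. We write $\iH^s_\infty$ for Hausdorff content and put $\dim_H\emptyset=0$.

A \emph{dyadic cube of order $n\geq0$} is a set $Q=2^{-n}(p+[0,1)^N)$ with $p\in\Z^N$, and $|Q|=2^{-n}$ is its side length. The \emph{value cubes of order $n$} are the sets $2^{-\alpha n}(q+[0,1)^d)$ with $q\in\Z^d$. They form a partition $\iJ_n$ of $\R^d$.

For a finite Borel measure $\nu$, let $\|\nu\|$ be its total mass and
\[\iE_u(\nu)=\iint|x-y|^{-u}\,d\nu(x)\,d\nu(y).\]
If $\iE_u(\nu)<\infty$, then sets of Hausdorff dimension less than $u$ are $\nu$-null. If $\nu(U(x,\rho))\leq C\rho^\sigma$ for all $x$ and $\rho$, then $\iE_u(\nu)<\infty$ for $0<u<\sigma$. See \cite[Chapter 8]{Ma}.

In Definition~\ref{d:profile} we may take the covering sets inside $[0,1]^N$. It also suffices to check thinness for $r=2^{-n}$ and $R=2^{-k}$, with $n$ large and $0\leq k\leq n$. The next statements are immediate.

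\begin{fact}\label{f:basic}
Every subset of an $(s,\theta)$-thin set is $(s',\theta')$-thin for $s'\geq s$ and $0<\theta'\leq\theta$. If $\iH^s_\infty(F)=0$, then $F$ is $(s,\theta)$-thin for every $\theta$. Hence $\Psi_D$ is non-decreasing, $\Psi_D\leq\dim_H D$, and $\Psi_{\bigcup_iD_i}=\sup_i\Psi_{D_i}$ for countable unions.
\end{fact}

The field $B=(B_1,\dots,B_d)$ is continuous, centered and Gaussian. Its coordinates are independent, $B(0)=0$, and $\E(B_i(x)-B_i(y))^2=|x-y|^{2\alpha}$. Pitt \cite[Lemma 7.1]{P} proved that it is strongly locally nondeterministic: there is $c_0=c_0(N,\alpha)>0$ such that, for all $x,z_1,\dots,z_p\in\R^N$ and with $z_0=0$,
\[\Var(B_1(x)\mid B_1(z_1),\dots,B_1(z_p))\geq c_0\min_{0\leq j\leq p}|x-z_j|^{2\alpha}.\]
Bounding the conditional Gaussian density gives, for $y\in\R^d$ and $\lambda>0$,
\begin{equation}\label{eq:slnd}
\P(|B(x)-y|\leq\lambda\mid B(z_1),\dots,B(z_p))\leq C\sum_{j=0}^p\min\{1,\lambda^d|x-z_j|^{-\kappa}\}.
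\end{equation}

Finally, a non-empty subset of a Polish space is analytic if it is a continuous image of $\N^\N$. Borel sets, and continuous preimages of analytic sets, are analytic \cite{Ke}.

\section{Preimages in thin sets}\label{s:thin}

The upper bound in Theorem~\ref{t:profile} comes from the following statement.

\begin{theorem}\label{t:upper}
Let $F$ be $(s,\theta)$-thin. Almost surely, $\iH^s_\infty(F\cap B^{-1}(E))=0$ for all $E\subset\R^d$ with $\alpha\dim_H E<\theta$.
\end{theorem}

We first choose a cover that is efficient in all cubes at once.

\begin{lemma}\label{l:cover}
Let $F$ be $(s,\theta)$-thin. For every $n\geq1$, with $r=2^{-n}$, there is a cover $\iU_n$ of $F$ by disjoint dyadic cubes contained in $[0,2)^N$ such that
\begin{equation}\label{eq:bal}
\sum_{Q\in\iU_n,\ Q\subset I}\varphi_r^s(|Q|)\leq Cr^\theta|I|^\kappa\quad\text{for all dyadic cubes $I$ with }|I|\geq r.
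\end{equation}
In particular, $\sum_{Q\in\iU_n}\varphi_r^s(|Q|)\leq Cr^\theta$.
\end{lemma}

\begin{proof}
For $V\subset F$ let $M_r(V)$ be the infimum of $\sum\varphi_r^s(|Q|)$ over the covers of $V$ by dyadic cubes. Then $M_r(V)\leq C\iH_r^{s,\kappa}(V)$, so $M_r(F\cap I)\leq Cr^\theta|I|^\kappa$ when $|I|\geq r$. Let $\iU_n$ be a disjoint cover of $F$, by cubes that meet $F$, whose sum is at most $M_r(F)+r^{\theta+\kappa}$. Replacing the members of $\iU_n$ contained in $I$ by any cover of $F\cap I$ gives another cover of $F$. Hence the left side of \eqref{eq:bal} is at most $M_r(F\cap I)+r^{\theta+\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $0<\eta<\alpha$. Let $n\geq1$ and $r=2^{-n}$. For $Q\in\iU_n$ let $x_Q$ be its center and $\rho_Q=\max\{|Q|,r\}$. We claim that for all $z\in\R^N$,
\begin{equation}\label{eq:pot}
\sum_{Q\in\iU_n}\frac{\varphi_r^s(|Q|)}{\max\{\rho_Q,|x_Q-z|\}^\kappa}\leq Cnr^\theta.
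\end{equation}
Indeed, let $1\leq k\leq n$. The cubes for which the maximum lies in $[2^{-k},2^{-k+1})$ are contained in a bounded number of dyadic cubes of order $k$. By \eqref{eq:bal} they contribute at most $Cr^\theta$. So do the cubes for which the maximum is at least $1$. This proves \eqref{eq:pot}.

For $J\in\iJ_n$ with center $y_J$ put
\[X_J=\sum_{Q\in\iU_n}|Q|^s\,\mathbf 1\{|B(x_Q)-y_J|\leq r^{-\eta}\rho_Q^\alpha\}.\]
Expand $\E X_J^p$ as a sum over $Q_1,\dots,Q_p$. Condition on $B(x_{Q_1}),\dots,B(x_{Q_{p-1}})$, apply \eqref{eq:slnd}, and sum over $Q_p$ using \eqref{eq:pot}. This gives
\[\E X_J^p\leq Cp\,nr^{\theta-d\eta}\,\E X_J^{p-1}.\]
Put $\theta'=\theta-(d+1)\eta$. By induction and Markov's inequality,
\[\P(X_J>r^{\theta'})\leq p!\,(Cn)^pr^{p\eta}.\]
At most $Cn^dr^{-\kappa}$ cubes of $\iJ_n$ meet $[-n,n]^d$. Take $p>\kappa/\eta$. By the Borel--Cantelli lemma, almost surely, for all large $n$ we have $X_J\leq r^{\theta'}$ for all these cubes.

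Almost surely, $B$ is bounded and $(\alpha-\eta/2)$-H\"older on $[0,2]^N$. Hence, for large $n$, if $Q\in\iU_n$ and $B(Q)$ meets $J\in\iJ_n$, then $J$ meets $[-n,n]^d$ and $|B(x_Q)-y_J|\leq r^{-\eta}\rho_Q^\alpha$. Therefore
\[\iH^s_\infty(F\cap B^{-1}(J))\leq N^{s/2}2^{-\theta'n}\quad\text{for all large $n$ and all }J\in\iJ_n.\]
If $\alpha\dim_H E<\theta'$, then $E$ has covers by value cubes of arbitrarily large orders $n_i$ with $\sum_i2^{-\theta'n_i}$ arbitrarily small. So $\iH^s_\infty(F\cap B^{-1}(E))=0$. Let $\eta\to0$ along a sequence.
\end{proof}

\section{A Frostman-type theorem}\label{s:key}

This section is deterministic. The following measures witness the failure of thinness at one pair of scales.

\begin{definition}
Let $0\leq k\leq n$ be integers. A non-zero finite Borel measure $\nu$ on $[0,1]^N$ is an \emph{$(s,\theta)$-cluster of type $(k,n)$} if it is carried by a closed cube of side $2^{-k}$ and
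\begin{equation}\label{eq:cluster}
\nu(U(x,\rho))\leq\|\nu\|\,2^{\theta n+\kappa k}\varphi^s_{2^{-n}}(\rho)\quad\text{for all }x\in\R^N,\ \rho>0.
\end{equation}
We call $n$ the \emph{order} of the cluster.
\end{definition}

\begin{theorem}\label{t:key}
Let $D\subset[0,1]^N$ be analytic, $\tau\geq0$ and $0<\sigma<\Psi_D(\tau)$. There is a Borel probability measure $\mu$ with $\supp\mu\subset D$ such that
\begin{enumerate}[(1)]
\item $\mu(U(x,\rho))\leq C\rho^\sigma$ for all $x$ and $\rho$;
\item for all $\theta>\tau$ and $n_0\in\N$, the measure $\mu$ is a finite sum of $(\sigma,\theta)$-clusters of orders at least $n_0$.
\end{enumerate}
\end{theorem}

The difficulty is that one measure has to satisfy a Frostman bound and also concentrate on clusters at infinitely many scales. We achieve both by working with Hausdorff content modulo thin sets.

Fix $s$ with $\sigma<s<\Psi_D(\tau)$. Let $\Sigma=(\{0,1\}^N)^{\N^+}$, and let $\pi\colon\Sigma\to[0,1]^N$ be given by binary expansion. In this section $I,P,Q$ denote cylinders of $\Sigma$, and $|Q|=2^{-n}$ if $Q$ has order $n$. In that case $\pi(Q)$ is a closed cube of side $2^{-n}$.

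Let $\iT$ be the $\sigma$-ideal of sets $Y\subset\Sigma$ such that $\pi(Y)$ is a countable union of sets, each of which is $(s,\theta)$-thin for some $\theta>\tau$. For a family $\iU$ of cylinders let $H(\iU)=\sum_{Q\in\iU}|Q|^s$. For $X\subset\Sigma$ define
\[M(X)=\inf\{H(\iU):\iU\text{ covers }X\},\qquad c(X)=\inf\{M(X\setminus Y):Y\in\iT\}.\]

\begin{lemma}\label{l:c}
The function $c$ is monotone and countably subadditive, and $c(Q)\leq|Q|^s$. Moreover, $c(X)=0$ if and only if $X\in\iT$. If $X_j$ increases to $X$, then $c(X_j)\to c(X)$.
\end{lemma}

\begin{proof}
Since $\iT$ is a $\sigma$-ideal, the infimum defining $c$ is attained. Also $M(X)=0$ implies $X\in\iT$, by Fact~\ref{f:basic}. This gives everything except the last statement.

For $M$, the last statement is the classical increasing sets lemma (see \cite{Ca}), whose proof we recall. Let $\iU_j$ be a disjoint cover of $X_j$ with $H(\iU_j)\leq M(X_j)+\eps2^{-j}$. Let $\iV_j$ consist of the maximal members of $\iU_1\cup\dots\cup\iU_j$. The non-empty intersections of a member of $\iV_j$ with a member of $\iU_{j+1}$ form a cover $\iW$ of $X_j$, and
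\[H(\iV_{j+1})+H(\iW)\leq H(\iV_j)+H(\iU_{j+1}).\]
Since $H(\iW)\geq M(X_j)$, induction gives $H(\iV_j)\leq M(X_j)+\eps$. The maximal members of $\bigcup_j\iU_j$ cover $X$, and each belongs to $\iV_j$ for all large $j$. Hence $M(X)\leq\lim_jM(X_j)+\eps$.

Now choose one $Y\in\iT$ with $c(X_j)=M(X_j\setminus Y)$ for all $j$. Then $c(X)\leq M(X\setminus Y)=\lim_jc(X_j)$.
\end{proof}

A non-zero finite measure $\nu$ on $\Sigma$ is called an \emph{$(s,\theta)$-block of order $n$} if it is carried by a cylinder of some order $k\leq n$ and
\[\nu(Q)\leq\|\nu\|\,2^{\theta n+\kappa k}\varphi^s_{2^{-n}}(|Q|)\quad\text{for all }Q.\]
Positive multiples of blocks are blocks. We say that $\nu$ is \emph{dominated by $X$} if $\nu(Q)\leq c(X\cap Q)$ for all $Q$.

We use the max-flow min-cut principle for trees. Let $w\geq0$ be a function on cylinders, and let $w^*(P)$ be the infimum of $\sum w(Q_i)$ over the finite covers of $P$ by subcylinders. Then every cylinder $I$ carries a measure $\nu$ with $\|\nu\|=w^*(I)$ and $\nu(Q)\leq w(Q)$ for all $Q\subset I$. To get $\nu$, split the mass of each cylinder among its children in proportion to $w^*$.

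\begin{lemma}\label{l:one}
Let $c(X)>0$, $\theta>\tau$ and $n_0\in\N$. Then some $(s,\theta)$-block of order at least $n_0$ is dominated by $X$.
\end{lemma}

\begin{proof}
Suppose not. Let $n\geq n_0$, let $I$ have order $k\leq n$, and put
\[w(Q)=\min\{\varphi^s_{2^{-n}}(|Q|),\ 2^{(N+1)n}c(X\cap Q)\}.\]
If $w^*(I)\geq2^{-\theta n-\kappa k}$, then the measure $\nu$ above is a block, and $2^{-(N+1)n}\nu$ is dominated by $X$. So $I$ has a cover by subcylinders with
\[\sum_iw(Q_i)<2^{-\theta n-\kappa k}\leq1.\]
Let $Z_{n,I}$ be the union of the sets $X\cap Q_i$ for which $w(Q_i)$ equals the second term in the minimum. Then $c(Z_{n,I})\leq2^{-(N+1)n}$. There are at most $2^{Nn+1}$ cylinders of order at most $n$, so $Z_n=\bigcup_IZ_{n,I}$ satisfies $c(Z_n)\leq2^{1-n}$. Hence $\limsup_nZ_n\in\iT$.

For $m\geq n_0$ let $Y_m=X\setminus\bigcup_{n\geq m}Z_n$. If $n\geq m$ and $I$ has order $k\leq n$, then $Y_m\cap I$ is covered by cylinders with $\sum\varphi^s_{2^{-n}}(|Q_i|)\leq2^{-\theta n-\kappa k}$. A set of diameter at most $2^{-k}$ meets at most $3^N$ of the cubes $\pi(I)$ of order $k$. So $\pi(Y_m)$ is $(s,\theta)$-thin. Since $X\subset\limsup_nZ_n\cup\bigcup_mY_m$, we get $X\in\iT$, a contradiction.
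\end{proof}

\begin{lemma}\label{l:many}
Under the same assumptions, there is a finite sum $\nu$ of $(s,\theta)$-blocks of orders at least $n_0$ that is dominated by $X$ and satisfies $\|\nu\|\geq c(X)/3$.
\end{lemma}

\begin{proof}
In this proof all blocks are $(s,\theta)$-blocks of order at least $n_0$. Choose blocks $\lambda_1,\lambda_2,\dots$ greedily. Call a block admissible at step $i$ if its sum with $\lambda_1+\dots+\lambda_{i-1}$ is dominated by $X$. Let $\lambda_i$ be an admissible block whose mass is at least half the supremum of the admissible masses, and let $\lambda_i=0$ if no block is admissible. The sum $\lambda=\sum_i\lambda_i$ is dominated by $X$, so $\|\lambda_i\|\to0$. Consequently there is no block $\lambda'$ such that $\lambda+\lambda'$ is dominated by $X$: it would be admissible at every step.

Let $G$ be the union of the cylinders with $\lambda(Q)\geq c(X\cap Q)/2$. Summing over the maximal ones gives $c(X\cap G)\leq2\|\lambda\|$.

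Suppose $c(X\setminus G)>0$. By Lemma~\ref{l:one}, some block $\lambda'$ is dominated by $X\setminus G$. If $Q\subset G$, then $\lambda'(Q)=0$. Otherwise $\lambda(Q)<c(X\cap Q)/2$. So $\lambda+\lambda'/2$ is dominated by $X$, which is impossible.

Thus $c(X)\leq2\|\lambda\|$, and a long enough partial sum of $\lambda$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Let $X_0=\pi^{-1}(D)$. Since $s<\Psi_D(\tau)$, we have $c(X_0)>0$. Write $X_0=g(\N^\N)$ with $g$ continuous. As in the proof of Choquet's capacitability theorem, we will choose integers $b_1,b_2,\dots$ and put
\[X_j=g(\{\omega:\omega_i\leq b_i\text{ for }1\leq i\leq j\}).\]
For any such choice, $\bigcap_j\overline{X_j}\subset X_0$. Indeed, if $g(\omega^j)\to x$ with $\omega^j$ in the $j$th set above, then $(\omega^j)$ has a convergent subsequence.

Put
\[\eta=\frac{s-\sigma}2,\qquad L_j=\frac{6^j}{c(X_0)},\qquad C_0=\sup_{j\geq0}3L_j2^{-\eta j^2},\qquad\theta_j=\tau+\frac1{j+1}.\]
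We construct the numbers $b_j$, integers $0=\ell_0<\ell_1<\cdots$ with $\ell_j\geq j^2$, and the values of a probability measure $m$ on the cylinders of order at most $\ell_j$, so that
\begin{equation}\label{eq:ind}
m(P)\leq L_j\,c(X_j\cap P)\quad\text{for all $P$ of order }\ell_j.
\end{equation}
For $j=0$ this holds with $m(\Sigma)=1$.

Suppose that stage $j$ is complete. For each $P$ of order $\ell_j$ with $m(P)>0$, apply Lemma~\ref{l:many} to $X_j\cap P$, with $\theta=\theta_j$ and $n_0=j$. This gives a measure $\nu_P$ carried by $P$. Let
\[\nu^j=\sum_Pm(P)\,\nu_P/\|\nu_P\|.\]
This measure agrees with $m$ on the cylinders of order at most $\ell_j$. It is a finite sum $\sum_i\nu_{j,i}$ of $(s,\theta_j)$-blocks of orders $n_{j,i}\geq j$. By \eqref{eq:ind},
\begin{equation}\label{eq:dom}
\nu^j(Q)\leq3L_j\,c(X_j\cap Q)\quad\text{for all $Q$ of order at least }\ell_j.
\end{equation}
Choose $\ell_{j+1}>\max\{\ell_j,(j+1)^2\}$ so large that, for all $i$,
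\begin{equation}\label{eq:ell}
\ell_{j+1}\geq n_{j,i}\quad\text{and}\quad C_02^{-\eta\ell_{j+1}}\leq\|\nu_{j,i}\|\,2^{-\kappa n_{j,i}}.
\end{equation}
Put $m(Q)=\nu^j(Q)$ for all $Q$ of order at most $\ell_{j+1}$. By Lemma~\ref{l:c} we can choose $b_{j+1}$ so that $c(X_{j+1}\cap Q)\geq c(X_j\cap Q)/2$ for the finitely many $Q$ of order $\ell_{j+1}$. Then \eqref{eq:dom} gives \eqref{eq:ind} for $j+1$.

This defines a Borel probability measure $m$ on $\Sigma$. By \eqref{eq:ind}, each cylinder of order $\ell_j$ and positive measure meets $X_j$. So $\supp m\subset\bigcap_j\overline{X_j}\subset X_0$. If the order of $Q$ lies between $\ell_j$ and $\ell_{j+1}$, then \eqref{eq:dom} and $\ell_j\geq j^2$ give
\begin{equation}\label{eq:frost}
m(Q)\leq3L_j|Q|^s\leq C_0|Q|^{\sigma+\eta}.
\end{equation}

Next we decompose $m$. For each $j$ and $i$ let
\[m_{j,i}=\sum_Q\frac{\nu_{j,i}(Q)}{m(Q)}\,m|_Q,\]
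where $Q$ runs over the cylinders of order $\ell_{j+1}$ with $m(Q)>0$. Then $m=\sum_im_{j,i}$, and $m_{j,i}$ agrees with $\nu_{j,i}$ on the cylinders of order at most $\ell_{j+1}$. For cylinders of larger order, \eqref{eq:frost} and \eqref{eq:ell} give
\[m_{j,i}(Q)\leq C_0|Q|^{\sigma+\eta}\leq\|m_{j,i}\|\,2^{-\kappa n_{j,i}}|Q|^\sigma.\]
Hence $m_{j,i}$ is a $(\sigma,\theta_j)$-block of order $n_{j,i}$.

Let $\mu$ be the image of $m$ under $\pi$. Then $\supp\mu\subset D$. The preimage of a ball of radius $\rho\leq1$ is covered by boundedly many cylinders with $\rho\leq|Q|<2\rho$. So (1) follows from \eqref{eq:frost}. For the same reason, the image of $m_{j,i}$ satisfies \eqref{eq:cluster} with exponents $(\sigma,\theta_j)$, up to a constant factor depending only on $N,\sigma,\kappa$. Given $\theta>\tau$ and $n_0$, choose $j\geq n_0$ so large that $\theta_j<\theta$ and this factor is at most $2^{(\theta-\theta_j)j}$. This proves (2).
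\end{proof}

\section{Proofs of the main theorems}\label{s:main}

To obtain subsets with small images, we keep the pieces of a measure independently at random and reweight them. This is a multiplicative martingale in the sense of Kahane \cite{Kh}.

\begin{lemma}\label{l:sample}
Let $u>0$ and $t\geq0$. Let $\mu$ be a probability measure on $[0,1]^N$ with $\iE_u(\mu)<\infty$, and let $f\colon\supp\mu\to\R^d$ be continuous. Suppose that for arbitrarily small $\eps>0$ there are a finite decomposition $\mu=\sum_i\nu_i$ into measures, numbers $p_i\in(0,1]$, and compact sets $J_i$ of diameter at most $1$, such that $\nu_i$ is carried by $f^{-1}(J_i)$ and
\begin{equation}\label{eq:two}
\sum_ip_i(\diam J_i)^{t+\eps}\leq\eps,\qquad\sum_i(p_i^{-1}-1)\,\iE_u(\nu_i)\leq\eps.
\end{equation}
Then there is a compact set $A\subset\supp\mu$ with $\dim_H A\geq u$ and $\dim_H f(A)\leq t$.
\end{lemma}

\begin{proof}
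Choose inductively data $(\nu_{j,i},p_{j,i},J_{j,i})_i$ that satisfy \eqref{eq:two} with some
\[\eps_j\leq2^{-j}/(R_1\cdots R_{j-1}),\quad\text{where }R_l=\max_ip_{l,i}^{-1}.\]
Let $g_{j,i}=d\nu_{j,i}/d\mu$, so that $\sum_ig_{j,i}=1$ $\mu$-almost everywhere. Let $\xi_{j,i}$ be independent Bernoulli variables with means $p_{j,i}$, and put
\[W_j=\sum_ig_{j,i}\,\xi_{j,i}/p_{j,i},\qquad\mu_j=W_1\cdots W_j\,\mu.\]
For $\mu$-almost all $x$ and $y$ we have $\E W_j(x)=1$ and $\E W_j(x)W_j(y)=1+K_j(x,y)$, where
\[K_j(x,y)=\sum_i(p_{j,i}^{-1}-1)\,g_{j,i}(x)g_{j,i}(y)\leq R_j-1.\]
Since $\prod_{l\leq j}(1+K_l)\leq1+\sum_{l\leq j}R_1\cdots R_{l-1}K_l$, the second bound in \eqref{eq:two} gives
\[\E\,\iE_u(\mu_j)\leq\iE_u(\mu)+\sum_lR_1\cdots R_{l-1}\eps_l\leq\iE_u(\mu)+1.\]
As $\|\mu_j\|^2\leq N^{u/2}\iE_u(\mu_j)$, the martingale $\|\mu_j\|$ is bounded in $L^2$. It has mean $1$, so its limit is positive with positive probability. By Fatou's lemma, $\liminf_j\iE_u(\mu_j)<\infty$ almost surely. By the first bound in \eqref{eq:two},
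\[Y_j=\sum_i\xi_{j,i}(\diam J_{j,i})^{t+\eps_j}\to0\quad\text{almost surely}.\]

Fix an outcome with these three properties. A subsequence of $(\mu_j)$ with bounded energies converges weakly to a non-zero measure $\lambda$, and $\iE_u(\lambda)<\infty$ by lower semicontinuity. So $A=\supp\lambda$ has dimension at least $u$.

Let $E_j$ be the union of the sets $J_{j,i}$ with $\xi_{j,i}=1$. For $l\geq j$, the measure $\mu_l$ is carried by the closed set $f^{-1}(E_j)$. Hence $f(A)\subset E_j$ for every $j$. For $t'>t$ this gives $\iH^{t'}_\infty(f(A))\leq Y_j$ for all large $j$. Thus $\dim_H f(A)\leq t$.
\end{proof}

We will apply the lemma to the following decomposition. Let $\mu$ be a finite sum of clusters, and let $f$ be nearly $\alpha$-H\"older on $\supp\mu$. Split each cluster $\nu$, of type $(k,n)$, into the non-zero measures
\[\nu_J=\nu|_{f^{-1}(J)},\qquad J\in\iJ_n,\]
and associate with $\nu_J$ the closure of $J$. For $0<\delta<\kappa$ we have $\diam f(\supp\nu)\leq C2^{-\alpha k+\delta n/d}$. Therefore
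\begin{equation}\label{eq:count}
\#\{J\in\iJ_n:\nu_J\neq0\}\leq L\,2^{\kappa(n-k)+\delta n},
\end{equation}
where $L$ depends on $f$ and $\delta$ but not on the cluster.

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Let $\Phi(t)$ be the supremum of $\dim_H(D\cap B^{-1}(E))$ over the sets $E$ with $\dim_H E\leq t$. It is attained, since this class is closed under countable unions.

Both $\Phi$ and $t\mapsto\Psi_D(\alpha t)$ are non-decreasing, and the latter is deterministic. So it suffices to prove each inequality almost surely for a fixed $t$. Indeed, we can then apply it on a countable dense set that contains $0$ and all discontinuities of $\Psi_D(\alpha\,\cdot)$. Fix $t$ and put $\tau=\alpha t$.

If $s>\Psi_D(\tau)$, then $D$ is a countable union of $(s,\theta_i)$-thin sets with $\theta_i>\tau$. Theorem~\ref{t:upper} gives $\Phi(t)\leq s$ almost surely. This proves the upper bound for arbitrary $D$.

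Now let $D$ be analytic and $0<u<\sigma<\Psi_D(\tau)$. Take $\mu$ from Theorem~\ref{t:key}; then $\iE_u(\mu)<\infty$. We show that, almost surely, Lemma~\ref{l:sample} applies with $f=B$. This gives $\Phi(t)\geq u$ and completes the proof.

Fix $\eps\in(0,1)$ and put $\delta=\alpha\eps/4$. For every $n_0$, fix a deterministic decomposition of $\mu$ into $(\sigma,\tau+\delta)$-clusters of orders at least $n_0$. If $\nu$ is one of these, of type $(k,n)$, give all its pieces $\nu_J$ the probability
\[p_\nu=\min\{1,\ \|\nu\|\,2^{(\tau+2\delta)n-\kappa(n-k)}\}.\]
By \eqref{eq:count}, the first sum in \eqref{eq:two} is at most
\[CL\sum_\nu\|\nu\|\,2^{(\tau+3\delta)n}2^{-\alpha(t+\eps)n}\leq CL\,2^{-\delta n_0}.\]

For the second sum, put $r=2^{-n}$. The probability that $B(x)$ and $B(y)$ lie in the same cube of $\iJ_n$ is at most $Cr^\kappa\max\{|x-y|,r\}^{-\kappa}$. Split the integral over $y$ into the regions $\rho/2<|x-y|\leq\rho$, where $\rho=\sqrt N\,2^{-l}$ and $l\geq0$. Using \eqref{eq:cluster}, we obtain
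\begin{align*}
\E\sum_J\iE_u(\nu_J)&\leq C\iint\frac{r^\kappa\,d\nu(y)\,d\nu(x)}{|x-y|^u\max\{|x-y|,r\}^\kappa}\\
&\leq C\|\nu\|^2\,2^{(\tau+\delta)n-\kappa(n-k)}\sum_{l\geq0}2^{-(\sigma-u)l}.
\end{align*}
Also $p_\nu^{-1}-1\leq\|\nu\|^{-1}2^{-(\tau+2\delta)n+\kappa(n-k)}$. So the second sum in \eqref{eq:two} has expectation at most $C\sum_\nu\|\nu\|2^{-\delta n}\leq C2^{-\delta n_0}$.

This bound is summable in $n_0$. Hence, almost surely, both sums tend to zero as $n_0\to\infty$, and \eqref{eq:two} holds for large $n_0$. Apply this to a sequence of values $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bounds}]
We already know that $\Psi_D\leq a$. Let $\gamma>\max\{b,\kappa\}$ and $0<\eps<1$. Then $D$ is a countable union of sets $F$ with $\dim_A^\eps F<\gamma$. Let $r\leq R\leq1$, and let $V\subset F$ have diameter at most $R$. Since $V$ lies in a ball of radius $Rr^{-\eps}\geq r^{1-\eps}$ centered in $F$,
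\[\iH_r^{s,\kappa}(V)\leq C(R/r)^\gamma r^{-\eps\gamma}r^{s+\kappa}\leq CR^\kappa r^{s-(\gamma-\kappa)-\eps\gamma}.\]
So $\Psi_D(\tau)\leq\tau+\gamma-\kappa+\eps\gamma$, and the upper bound follows.

Suppose that $\tau\leq\kappa$ and that $F$ is $(s,\theta)$-thin with $\theta>\tau$. Since $\varphi_r^s(u)\geq r^\tau u^{s+\kappa-\tau}$, we have $\iH_\infty^{s+\kappa-\tau}(F)\leq Cr^{\theta-\tau}$ for all $r\leq1$. So $\dim_H F\leq s+\kappa-\tau$. It follows that $\Psi_D(\tau)\geq a-\kappa+\tau$ for $\tau\leq\kappa$, and hence $\Psi_D(\tau)=a$ for $\tau\geq\kappa$.

Finally, let $0<u<\min\{a,\tau\}$. By Davies' theorem \cite{Da}, the analytic set $D$ has a subset $A$ of dimension $u$. Since $\dim_H B(A)\leq\tau/\alpha$, Theorem~\ref{t:profile} gives $\Psi_D(\tau)\geq u$.
\end{proof}

Theorem~\ref{t:char} needs one more lemma. It shows that thinness for small $s$, with $\theta/s$ close to $1$, forces an Assouad-type bound outside a set of small dimension.

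\begin{lemma}\label{l:assouad}
For all $\eps,\delta\in(0,1)$ there are $0<\tau<s$ with the following property. For every $(s,\tau)$-thin set $F$ there is a set $Z$ with $\dim_H Z\leq\delta$ and $\dim_{MA}^\eps(F\setminus Z)\leq\kappa+\eps$.
\end{lemma}

\begin{proof}
Put
\[T=\frac{2(\kappa+1)}\delta,\quad s=\min\Big\{\frac\delta2,\frac{\eps^2}{2T}\Big\},\quad\eta=\frac{\eps^2}{2N},\quad\tau=(1-\eta)s.\]
Let $r=2^{-n}$ and let $\iU_n$ be the cover from Lemma~\ref{l:cover}. Call $Q\in\iU_n$ \emph{small} if $|Q|<r^T$, and let $Z_n$ be the union of the small cubes. Since $\sum_{Q\in\iU_n}|Q|^s\leq Cr^{-\kappa}$, we have
\[\sum_{Q\text{ small}}|Q|^\delta\leq Cr^{T(\delta-s)-\kappa}\leq Cr.\]
So $Z=\limsup_nZ_n$ has dimension at most $\delta$. The set $F\setminus Z$ is the union of the sets $F_m=F\setminus\bigcup_{n\geq m}Z_n$.

Let $n\geq m$, and let $I$ be a dyadic cube with $|I|\geq r$. By \eqref{eq:bal}, at most $C(|I|/r)^\kappa r^{-Ts}$ cubes of $\iU_n$ that are not small lie in $I$. At most one further cube of $\iU_n$ meets $I$.

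Every $Q\in\iU_n$ satisfies $|Q|\leq Cr^{1-\eta}$. This is clear if $|Q|<r$, and otherwise it follows from \eqref{eq:bal} with $I=Q$. Hence $\cov_r(Q)\leq Cr^{-\eta N}$, and therefore
\[\cov_r(F_m\cap I)\leq C(|I|/r)^\kappa r^{-Ts-\eta N}\leq C(|I|/r)^\kappa r^{-\eps^2}.\]
With a constant depending on $m$, it follows that $\cov_r(F_m\cap U(x,R))\leq C(R/r)^\kappa r^{-\eps^2}$ for all $0<r<1$ and $R\geq r$. If $R\geq r^{1-\eps}$, then $r^{-\eps^2}\leq(R/r)^\eps$. Thus $\dim_A^\eps F_m\leq\kappa+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
We show that each of the three conditions is equivalent to
\begin{equation}\label{eq:star}
\Psi_D(\tau)\leq\tau\quad\text{for all }\tau>0.
\end{equation}

Condition (ii) implies \eqref{eq:star}, by Fact~\ref{f:basic} and the upper bound in Corollary~\ref{c:bounds}.

Conversely, assume \eqref{eq:star}. Given $\eps$ and $\delta$, take $\tau<s$ from Lemma~\ref{l:assouad}. As $\Psi_D(\tau)<s$, the set $D$ is a countable union of $(s,\tau)$-thin sets. So there is a set $Z_{\eps,\delta}$ of Hausdorff dimension at most $\delta$ with $\dim_{MA}^\eps(D\setminus Z_{\eps,\delta})\leq\kappa+\eps$. Let
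\[Z=\bigcup_{i\geq2}\bigcap_{j\geq2}Z_{1/i,1/j}.\]
Then $\dim_H Z=0$. For every $i$ we have $D\setminus Z\subset\bigcup_j(D\setminus Z_{1/i,1/j})$, so $\dim_{MA}^{1/i}(D\setminus Z)\leq\kappa+1/i$. This proves (ii).

By monotonicity, \eqref{eq:star} also gives $\Psi_D(0)=0$. So Theorem~\ref{t:profile} shows that, almost surely, $\dim_H A\leq\alpha\dim_H B(A)$ for all $A\subset D$. The reverse inequality follows from H\"older continuity. Thus \eqref{eq:star} implies (i), and clearly (i) implies (iii).

It remains to assume that $\Psi_D(\tau)>\tau$ for some $\tau>0$, and to find a compact set $A$ as in the last part of the theorem for a given nearly $\alpha$-H\"older map $f\colon D\to\R^d$. Choose
\[\tau<\theta<\sigma<\Psi_D(\tau),\qquad0<u<\sigma,\]
and take $\mu$ from Theorem~\ref{t:key}. Since $\sigma<N$, the number $\beta=1-(\sigma-\theta)/N$ lies in $(0,1)$. We apply Lemma~\ref{l:sample} with $t=\beta u/\alpha$.

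Fix $\eps\in(0,1)$ and put $\delta=\alpha\eps/4$. Decompose $\mu$ into $(\sigma,\theta)$-clusters of orders at least $n_0$. For one such cluster $\nu$, of type $(k,n)$, and for its pieces $\nu_J$, put
\[r=2^{-n},\quad w_J=\max\{\|\nu_J\|,\ \|\nu\|2^{-\kappa(n-k)}\},\quad p_J=\min\{1,\ w_J2^{(\beta u+\delta)n}\}.\]
By \eqref{eq:count}, $\sum_Jw_J\leq C\|\nu\|2^{\delta n}$. So the first sum in \eqref{eq:two} is at most $C2^{-2\delta n_0}$.

For $\rho\leq r$, inequality \eqref{eq:cluster} gives
\[\nu_J(U(x,\rho))\leq w_Jr^{-\theta}\rho^\sigma=w_Jr^{(1-\beta)N}(\rho/r)^\sigma\leq w_J(\rho/r^\beta)^\sigma.\]
For $r\leq\rho\leq r^\beta$, covering by balls of radius $r$ gives
\[\nu_J(U(x,\rho))\leq Cw_Jr^{(1-\beta)N}(\rho/r)^N=Cw_J(\rho/r^\beta)^N\leq Cw_J(\rho/r^\beta)^\sigma.\]
For larger $\rho$ the measure is at most $w_J$. Since $u<\sigma$, these bounds yield
\[\iE_u(\nu_J)\leq C\|\nu_J\|\,w_Jr^{-\beta u}.\]
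Therefore $(p_J^{-1}-1)\iE_u(\nu_J)\leq C\|\nu_J\|2^{-\delta n}$, and the second sum in \eqref{eq:two} is at most $C2^{-\delta n_0}$.

So \eqref{eq:two} holds for large $n_0$. Lemma~\ref{l:sample} gives a compact set $A\subset D$ with
\[\dim_H f(A)\leq\beta u/\alpha<u/\alpha\leq(1/\alpha)\dim_H A.\qedhere\]
\end{proof}

\section{Digit restrictions and non-analytic sets}\label{s:ex}

In this section $N=d=1$, so $\kappa=\alpha$. Let $\mu_S$ be the law of $\sum_{n\in S}x_n2^{-n}$, where the $x_n$ are independent fair bits, and let $\mu_S^*$ be its outer measure. If $S$ is infinite, then every dyadic interval of order $m$ has measure $0$ or $2^{-h(m)}$.

\begin{proof}[Proof of Theorem~\ref{t:digit}]
If $S$ is finite, both sides vanish. Let $S$ be infinite. The function $\Lambda$ is non-negative and non-decreasing. For $m\geq\max\{k,1\}$, the fraction in its definition is at most $s$ if and only if
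\begin{equation}\label{eq:dig}
2^{h(m)-h(k)}\varphi^s_{2^{-n}}(2^{-m})\leq2^{-\theta n-\alpha k}.
\end{equation}

Let $\theta>\tau$ and $s>\Lambda(\theta)$. For all large $n$ and all $k\leq n$, some $m\geq k$ satisfies \eqref{eq:dig}. A subset of $D_S$ of diameter at most $2^{-k}$ is covered by $C2^{h(m)-h(k)}$ intervals of length $2^{-m}$. So $D_S$ is $(s,\theta)$-thin, and $\Psi_{D_S}(\tau)\leq s$.

Conversely, suppose that $0<s<\Lambda(\theta)$ for all $\theta>\tau$, and that $s>\Psi_{D_S}(\tau)$. Then there are $\theta'>\tau$ and an $(s,\theta')$-thin set $F$ with $\mu_S^*(F)>0$. Fix $\theta\in(\tau,\theta')$. For infinitely many $n$ there is $k\leq n$ such that the reverse of \eqref{eq:dig} holds for all $m\geq k$. Choose a dyadic interval $I$ of order $k$ with $\mu_S^*(F\cap I)\geq\mu_S^*(F)\mu_S(I)>0$. The reversed inequality gives
\[\mu_S^*(V)/\mu_S(I)\leq C2^{\theta n+\alpha k}\varphi^s_{2^{-n}}(\diam V)\quad\text{for all }V\subset I.\]
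Hence
\[\mu_S^*(F)\leq C2^{\theta n+\alpha k}\iH^{s,\alpha}_{2^{-n}}(F\cap I)\leq C2^{(\theta-\theta')n}.\]
Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{example}\label{ex}
Let $\alpha=1/2$ and $k_j=(j!)^2$. Let $S$ consist of the positive even integers and all integers in $\bigcup_j(k_j,jk_j]$. Then $\dim_H D_S=\liminf_m h(m)/m=1/2$. Take $k=k_j$ and $n=jk_j$ in Theorem~\ref{t:digit}. For every $m\geq k$ the numerator is at least $\theta n+(m-k)/2-1$, which exceeds $m/2$ once $j$ is large. So $\Psi_{D_S}(0)=1/2$.

By Theorem~\ref{t:profile}, linear Brownian motion almost surely maps some subset of $D_S$ of full dimension $1/2$ onto a set of dimension zero. In contrast, all level sets of $B|_{D_S}$ have dimension zero almost surely, by \cite[Corollary 1.10]{BP}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:CH}]
Take $S$ from Example~\ref{ex} and put $\mu=\mu_S$. We use Sierpi\'nski's construction. Enumerate the Borel $\mu$-null sets as $(Y_\xi)_{\xi<\omega_1}$, choose $x_\xi\in D_S\setminus\bigcup_{\zeta\leq\xi}Y_\zeta$, and let $D=\{x_\xi:\xi<\omega_1\}$. Then $D$ is uncountable, and each of its uncountable subsets has positive outer measure.

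Since $h(m)\geq(m-1)/2$, we have $\iE_u(\mu)<\infty$ for $0<u<1/2$. For $0<t<1$, the image $B\mu$ of $\mu$ therefore satisfies
\[\E\,\iE_t(B\mu)=C\iE_{t/2}(\mu)<\infty.\]
So, almost surely, every set of dimension less than $1$ is $B\mu$-null. On this event, every uncountable $A\subset D$ has $\dim_H B(A)=1\geq2\dim_H A$. The reverse inequality follows from H\"older continuity, and countable sets are trivial. Thus \eqref{eq:A} holds.

Now let $\dim_H Z=0$. Then $Z$ is $\mu$-null, so $D\setminus Z$ is uncountable. In any countable decomposition of $D\setminus Z$, some part $F$ has $\mu^*(F)>0$. For $j\geq2$, all integers in $(k_j,2k_j]$ belong to $S$. Hence $F$ meets at least $\mu^*(F)2^{k_j}$ dyadic intervals of order $2k_j$ inside some dyadic interval of order $k_j$. This gives $\dim_A^{1/2}F=1$. So $\dim_{MA}(D\setminus Z)=1$, and condition (ii) fails.

The proof that \eqref{eq:star} implies (ii) did not use analyticity, so $\Psi_D(\tau)>\tau$ for some $\tau>0$. By \eqref{eq:A}, the maximum in Theorem~\ref{t:profile} is at most $\alpha t$ for every $t$. Thus the equality fails at $t=\tau/\alpha$.
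\end{proof}

\end{document}
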